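\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\d}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\bigabs}[1]{\bigl\lvert #1 \bigr\rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\bignorm}[1]{\bigl\lVert #1 \bigr\rVert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\exponents}{\left(\begin{smallmatrix}
  s_0 & s_1 & s_2 \\ b_0 & b_1 & b_2\end{smallmatrix}\right)}
\newcommand{\ILHH}{I_{\mathrm{LHH}}^{(\pm_1,\pm_2)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the wave-Sobolev product law]
{A short proof of the product law for wave-Sobolev spaces on $\R^{1+3}$}
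\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Ancona, Foschi and Selberg found a polyhedron of exponents outside which the
estimate $H^{s_1,b_1}\cdot H^{s_2,b_2}\hookrightarrow H^{-s_0,-b_0}$ fails. By a
long case analysis they proved that on $\R^{1+3}$ it holds throughout the
polyhedron, certain edges excepted. We give a short, self-contained proof of their
theorem, including all its boundary points. The dyadic decomposition of the
hyperbolic weights is stopped at the lowest spatial frequency, so that the dyadic
parameters form a chain. In terms of the ratios of consecutive members of this
chain, the dyadic sum is controlled by a product of geometric series, and their
exponents can be read off from the hypotheses of the theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Wave-Sobolev spaces}\label{A}

We write $\widetilde u(X)$ for the space-time Fourier transform of
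$u\in\mathcal S(\R^{1+3})$, where $X=(\tau,\xi)\in\R\times\R^3$, and we call
\[
  h(X)=\bigabs{\abs{\tau}-\abs{\xi}}
\]
the \emph{modulation} of $X$. As usual $\angles{x}=(1+\abs{x}^2)^{1/2}$. A norm
without subscript is that of $L^2(\R^{1+3})$.

\begin{definition}
For real $s$ and $b$, put
$\norm{u}_{H^{s,b}}=\norm{\angles{\xi}^s\angles{h}^b\,\widetilde u}$. Completing
$\mathcal S(\R^{1+3})$ in this norm gives the \emph{wave-Sobolev space} $H^{s,b}$.
\end{definition}

\begin{definition}
Following \cite{DFS}, we call the matrix $\exponents$ a \emph{product} when there
is a constant $C$ with
\[
  \norm{uv}_{H^{-s_0,-b_0}}\le C\norm{u}_{H^{s_1,b_1}}\norm{v}_{H^{s_2,b_2}}
  \qquad\text{for all } u,v\in\mathcal S(\R^{1+3}).
\]
\end{definition}

The role of such estimates in the theory of nonlinear wave equations is described
in \cite{KS}. D'Ancona, Foschi and Selberg \cite{DFS} showed that every product lies
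in a polyhedron $\Omega\subset\R^6$ cut out by 21 inequalities. Their main theorem
states that, conversely, every point of $\Omega$ obeying certain boundary rules is a
product. They treated lower dimensions in \cite{DFS2}, and Candy \cite{Candy} gave a
related argument in one dimension, without the endpoints. We know of no other proof
of the full theorem in three dimensions.

The purpose of this paper is to prove that theorem in a few pages. Apart from
Plancherel's theorem and H\"older's inequality, the only result that we quote
without proof is the Sobolev embedding on the real line.

We work with the standard trilinear formulation. For nonnegative functions on
$\R^{1+3}$ let
\[
  J(G_0,G_1,G_2)=\iint G_0(X_0)G_1(X_1)G_2(X_2)\d X_1\d X_2,
  \qquad X_0=-X_1-X_2,
\]
where $X_j=(\tau_j,\xi_j)$. This form is symmetric in its arguments. By duality,
$\exponents$ is a product provided that
\begin{equation}\label{A:1}
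  I=J\left(\frac{F_0}{\angles{\xi}^{s_0}\angles{h}^{b_0}},
           \frac{F_1}{\angles{\xi}^{s_1}\angles{h}^{b_1}},
           \frac{F_2}{\angles{\xi}^{s_2}\angles{h}^{b_2}}\right)
  \lesssim\norm{F_0}\norm{F_1}\norm{F_2}
\end{equation}
for all $F_j\ge0$. By monotone convergence we may take the $F_j$ bounded and
compactly supported.

The $\xi_j$ sum to zero, so the two largest $\angles{\xi_j}$ are comparable. Hence
the domain of integration is covered by the \emph{low-high-high} region
\[
  \angles{\xi_0}\lesssim\angles{\xi_1}\sim\angles{\xi_2}
\]
and its images under permutations of the indices. We denote by $\ILHH$ the part of
$I$ coming from the points of this region with $\pm_1\tau_1\ge0$ and
$\pm_2\tau_2\ge0$.

The constants implied by $\lesssim$ and $\sim$ may depend on the exponents, but
never on the functions or the dyadic parameters. We write $x\ll y$ if $x\le cy$ for
a sufficiently small constant $c>0$.

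\section{The product law}\label{B}

\subsection{Necessary conditions}
Set
\[
  S=s_0+s_1+s_2,\qquad B=b_0+b_1+b_2,\qquad \mu=\min_{i\ne j}(b_i+b_j),
\]
and
\[
  \delta_1=S+B-2,\qquad \delta_2=S+\mu-\tfrac32,\qquad
  \delta_3=S+\min(0,b_0,b_1,b_2)-1.
\]
Consider the following lists of numbers, where $j=0,1,2$:
\begin{gather}
  \label{B:1}
  \bigl(B-\tfrac12,\ \ \mu\bigr),
  \\
  \label{B:2}
  \bigl(\delta_1,\ \ \delta_2,\ \ \delta_3,\ \ S-s_j+\min(0,b_j)\bigr),
  \\
  \label{B:3}
  \bigl(\delta_1,\ \ \delta_2,\ \ \delta_3,\ \ S-s_j,\ \
        2S-s_j+b_j-\tfrac32\bigr).
\end{gather}
In three space dimensions, the 21 inequalities \cite[(2.1)--(2.21)]{DFS} defining
$\Omega$ say precisely that all the entries are nonnegative. (Numbered references to
\cite{DFS} are to the arXiv version.)

\subsection{The rules on the boundary of $\Omega$}
These rules limit how many entries may vanish together.

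\begin{definition}
A finite list of real numbers is \emph{almost positive} if all its entries are
nonnegative and at most one of them is zero.
\end{definition}

Almost positivity of \eqref{B:1} is the rule \cite[(2.33)--(2.35)]{DFS}. For $j=0$,
almost positivity of \eqref{B:2} is \cite[(2.36)--(2.40)]{DFS}, and that of
\eqref{B:3} is \cite[(2.41)--(2.46)]{DFS}. The values $j=1,2$ give the remaining
rules.

\subsection{The product law for $H^{s,b}$}
In this notation \cite[Theorem 2.3]{DFS} takes the following form.

\begin{theorem}[D'Ancona, Foschi and Selberg]\label{B:Thm1}
Suppose that \eqref{B:1} is almost positive, and that \eqref{B:2} and \eqref{B:3}
are almost positive for each $j=0,1,2$. Then $\exponents$ is a product.
\end{theorem}

As in \cite{DFS}, each interaction needs only its own list.

\begin{theorem}\label{B:Thm2}
Suppose that \eqref{B:1} is almost positive. Then
\[
  \ILHH\lesssim\norm{F_0}\norm{F_1}\norm{F_2}
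\]
in each of the following cases:
\begin{enumerate}
\item[(i)] $\pm_1=\pm_2$, and \eqref{B:2} is almost positive for $j=0$;
\item[(ii)] $\pm_1\ne\pm_2$, and \eqref{B:3} is almost positive for $j=0$.
\end{enumerate}
\end{theorem}

Summing over the signs and permuting the indices, we obtain \eqref{A:1} under the
hypotheses of Theorem~\ref{B:Thm1}. So it suffices to prove Theorem~\ref{B:Thm2}.

\begin{remark}
The counterexamples of \cite[\S3]{DFS} and the additional edge points of
\cite[Theorem 8.2]{DFS} are separate results, which we neither use nor reprove.
\end{remark}

\subsection{Comparison with the original proof}
The proof in \cite[\S\S5--8]{DFS} distinguishes four types of products, according
to the signs of the $b_j$, and sums the modulations one after another. Each
summation branches according to the sign of an exponent. This leads to tables with
up to twenty alternatives, whose logarithmic losses are matched against a list of
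exceptional values. The face $B=\frac12$ requires a further orthogonality argument,
involving thickened null hyperplanes.

We make two changes. First, all modulations above the lowest spatial frequency are
kept in one piece, together with their weight. The list \eqref{B:1} is then needed
only within a single dyadic block, where the Sobolev embedding in time covers
$B=\frac12$ and $B>\frac12$ alike. Second, we sum over the ratios of consecutive
dyadic parameters. The decay rates in these variables are bounded below by the
entries of \eqref{B:2} or \eqref{B:3}. One ratio is determined by the others and the
highest frequency, which is why one entry may vanish. No logarithms occur.

The other ingredients are known. Separating modulations at the lowest frequency, or
ending their decomposition at a spatial frequency, is a familiar device; see
\cite{CH,GT}. As in \cite{DFS}, we leave the modulation undecomposed when $b_j=0$,
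and we remove a negative $b_j$ by a form of the hyperbolic Leibniz rule \cite{KS}.
Using Sobolev estimates in time and space separately, as in \S\ref{W:2}, is standard
for parallel waves in one dimension; see \cite[\S1]{Candy}. The estimates of
Lemma~\ref{N:Lem1} go back to \cite{KM,FK}. We prove them by the volume method of
\cite{Tao,Selberg}, with a localization to cubes as in \cite{KT}.

\subsection{Outline of the paper}
Section~\ref{N} sets up the decomposition and proves the basic tools.
Section~\ref{W} estimates one weighted block, and Section~\ref{S} sums the blocks.

\section{Notation and preliminaries}\label{N}

\subsection{Dyadic decompositions}\label{N:1}
By a dyadic number we mean one of $1,2,4,\dots$. After splitting $F_0$ in two, we
may assume that $\pm_j\tau\ge0$ on the support of $F_j$ for $j=0,1,2$, with three
fixed signs. On that support, $h=\bigabs{\tau\mp_j\abs{\xi}}$.

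The low-high-high region is covered by the sets where $\angles{\xi_0}\sim M$ and
$\angles{\xi_1},\angles{\xi_2}\sim N$, with $M\le N$ dyadic. Let $F_0^M$, $F_1^N$
and $F_2^N$ be the corresponding restrictions of the $F_j$. Given $M$, put
\[
  w=1+\frac hM,
\]
and partition $\R^{1+3}$ into the sets
\[
  \Lambda_L=\{L\le\angles{h}<2L\}\quad(L<M\text{ dyadic}),
  \qquad \Lambda_M=\{\angles{h}\ge M\}.
\]
Then $\angles{h}\sim Lw$ on $\Lambda_L$, for every dyadic $L\le M$.

If $b_j\ne0$, we cut the function with index $j$ among $F_0^M,F_1^N,F_2^N$ into its
restrictions $G_j$ to the sets $\Lambda_{L_j}$. If $b_j=0$, we let $G_j$ be the
whole function and give $L_j$ only one value:
\begin{equation}\label{N:2}
  L_j=M\qquad\text{if } b_j=0.
\end{equation}
In both cases $\angles{h}^{b_j}\sim(L_jw)^{b_j}$ on the support of $G_j$. Therefore
\begin{equation}\label{N:3}
  \ILHH\lesssim\sum_{N}\ \sum_{M\le N}\ \sum_{L_0,L_1,L_2\le M}
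  \frac{J(w^{-b_0}G_0,w^{-b_1}G_1,w^{-b_2}G_2)}
       {M^{s_0}N^{s_1+s_2}L_0^{b_0}L_1^{b_1}L_2^{b_2}},
\end{equation}
the last sum being subject to \eqref{N:2}. To estimate a single term we need only
the following properties, which make no reference to the exponents.

\begin{definition}\label{N:Def}
Let $L_0,L_1,L_2\le M\le N$ be dyadic. A \emph{block} is a triple $(G_0,G_1,G_2)$ of
nonnegative, bounded, compactly supported functions such that, on the support of
$G_j$,
\begin{itemize}
\item $\pm_j\tau\ge0$;
\item $\angles{\xi}\sim M$ if $j=0$, and $\angles{\xi}\sim N$ if $j=1,2$;
\item $h\le2L_j$ if $L_j<M$.
\end{itemize}
For a block we write $\Pi=\norm{G_0}\norm{G_1}\norm{G_2}$.
\end{definition}

\subsection{Hyperbolic Leibniz rule}
Let $X_0+X_1+X_2=0$, with $X_j$ in the support of $G_j$, and write $h_j=h(X_j)$ and
$w_j=w(X_j)$. For $\{i,j,k\}=\{0,1,2\}$ we have
\begin{equation}\label{N:4}
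  w_k\lesssim
  \begin{cases}
    (N/M)(w_i+w_j)&\text{if $k=0$ and $\pm_1=\pm_2$},\\
    w_i+w_j&\text{otherwise}.
  \end{cases}
\end{equation}
For $k=1,2$ this follows from
$\abs{h_1-h_2}\le\abs{\tau_0}+\abs{\xi_0}\le h_0+2\abs{\xi_0}$. For $k=0$ it follows
from $h_0\le\abs{\tau_0}+\abs{\xi_0}$, together with
\begin{alignat*}{2}
  \abs{\tau_0}&=\abs{\tau_1}+\abs{\tau_2}\le h_1+h_2+\abs{\xi_1}+\abs{\xi_2}
  &\qquad&\text{if $\pm_1=\pm_2$},\\
  \abs{\tau_0}&=\bigabs{\abs{\tau_1}-\abs{\tau_2}}\le h_1+h_2+\abs{\xi_0}
  &&\text{if $\pm_1\ne\pm_2$}.
\end{alignat*}

\subsection{The dyadic building blocks}
Given a block, set $g_j(\xi)=\norm{G_j(\cdot,\xi)}_{L^2(\R)}$. As $g_0$ is supported
in a ball of radius $O(M)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{N:5}
  \iint g_0(-\xi_1-\xi_2)g_1(\xi_1)g_2(\xi_2)\d\xi_1\d\xi_2
  \le\norm{g_0}_{L^1}\norm{g_1}_{L^2}\norm{g_2}_{L^2}\lesssim M^{3/2}\Pi.
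\end{equation}

\begin{lemma}\label{N:Lem1}
Let $i\ne j$, and suppose that $L_i\le L_j$ and $L_i<M$. Then every block satisfies
\[
  J(G_0,G_1,G_2)\lesssim(MRL_iL_j)^{1/2}\,\Pi,
\]
where $R=N$ if $\{i,j\}=\{1,2\}$ and $\pm_1\ne\pm_2$, and $R=M$ otherwise.
\end{lemma}

\begin{proof}
We have $\norm{G_i(\cdot,\xi)}_{L^1}\lesssim L_i^{1/2}g_i(\xi)$, so the integral
over the temporal frequencies in $J$ is
$\lesssim L_i^{1/2}g_0(\xi_0)g_1(\xi_1)g_2(\xi_2)$. By \eqref{N:5},
$J\lesssim(M^3L_i)^{1/2}\Pi$. This proves the lemma unless $L_j\ll M$, which we now
assume. In particular $M\gg1$, so $\abs{\xi}\sim\angles{\xi}$ on all three supports.

\emph{Reduction to a volume estimate.} Let $H,H'\ge0$ be supported in
\[
  \bigl\{\bigabs{\tau-\epsilon\abs{\xi}}\le2L,\ \xi\in A\bigr\}
  \qquad\text{and}\qquad
  \bigl\{\bigabs{\tau-\epsilon'\abs{\xi}}\le2L'\bigr\},
\]
respectively. Here $\epsilon,\epsilon'\in\{1,-1\}$, the numbers $L,L'$ are $L_i,L_j$
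in either order, and $A\subset\R^3$ has diameter $O(M)$. If
$H(\sigma,\eta)H'(\tau-\sigma,\xi-\eta)\ne0$, then $\eta$ lies in
\[
  E=E(\tau,\xi)=\bigl\{\eta\in A\colon
  \bigabs{\epsilon\abs{\eta}+\epsilon'\abs{\xi-\eta}-\tau}\le4L_j\bigr\},
\]
and for each $\eta$ the variable $\sigma$ is confined to an interval of length
$4L_i$. By Cauchy--Schwarz, $(H*H')^2\le4L_i\abs{E}\,(H^2*H'^2)$ pointwise. Hence,
for $D\subset\R^3$,
\begin{equation}\label{N:6}
  \norm{H*H'}_{L^2(\R\times D)}
  \lesssim\Bigl(L_i\sup_{\R\times D}\abs{E}\Bigr)^{1/2}\norm{H}\norm{H'}.
\end{equation}
Moreover,
\begin{equation}\label{N:7}
  \abs{E}\lesssim MKL_j\qquad\text{if }
  \sup_{\eta\in A}\abs{\eta}\lesssim K\lesssim\abs{\xi}.
\end{equation}
To see this, use the coordinates $\rho=\abs{\eta}$, $\rho'=\abs{\xi-\eta}$ and the
angle $\phi$ of rotation about the axis $\R\xi$. Spherical coordinates and the law
of cosines give $\d\eta=\rho\rho'\abs{\xi}^{-1}\d\rho\d\rho'\d\phi$. The density is
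$O(K)$, since $\rho'\lesssim\abs{\xi}$. On $E$, the variable $\rho$ stays in an
interval of length $O(M)$, and for each $\rho$ the variable $\rho'$ stays in an
interval of length $8L_j$. This proves \eqref{N:7}.

Let $k$ be the third index, and let $D$ be the annulus to which
Definition~\ref{N:Def} confines $\xi_k$. Then
\[
  J(G_0,G_1,G_2)\le\norm{G_k}\,\norm{G_i*G_j}_{L^2(\R\times D)}.
\]

\emph{The case $k\ne0$ or $M\sim N$.} One of $G_i,G_j$ has spatial frequencies in a
ball $A$ of radius $O(M)$ about the origin. Call it $H$ and the other $H'$. Since
$\abs{\xi}\gtrsim M$ on $D$, we conclude by \eqref{N:6} and \eqref{N:7} with $K=M$.

\emph{The case $k=0$ and $M\ll N$.} Tile $\R^3$ by cubes $Q$ of side $M$. If
$\xi_1\in Q$, then $-\xi_2=\xi_1+\xi_0$ lies in a concentric cube $Q^*$ of side
$O(M)$. The $Q^*$ have bounded overlap. By Cauchy--Schwarz in $Q$, we may therefore
assume that $G_1$ and $G_2$ have spatial frequencies in $Q$ and $-Q^*$,
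respectively, for a single cube $Q$ at distance $\sim N$ from the origin. We take
$H=G_1$ and $A=Q$.

If $\pm_1=\pm_2$, take $H'=G_2$, and let $\omega$ be the unit vector pointing to the
center of $Q$. For $\eta\in Q$ and $\xi\in D$, both $\eta$ and $\eta-\xi$ make an
angle $O(M/N)$ with $\omega$, so
$\omega\cdot\nabla_\eta(\abs{\eta}+\abs{\xi-\eta})\ge1$. Each line parallel to
$\omega$ thus meets $E$ in a set of length at most $8L_j$. Hence
$\abs{E}\lesssim M^2L_j$, and \eqref{N:6} gives the result.

If $\pm_1\ne\pm_2$, take $H'(X)=G_2(-X)$. The inverse Fourier transforms of $G_2$
and $H'$ are complex conjugates, so $\norm{G_1*G_2}=\norm{H*H'}$ by Plancherel's
theorem. On the support of $H*H'$ we have $\xi\in Q+Q^*$, and therefore
$\abs{\xi}\sim N$. Now apply \eqref{N:6} with $Q+Q^*$ in place of $D$, and
\eqref{N:7} with $K=N$.
\end{proof}

\subsection{A summation argument}
The boundary rules for \eqref{B:2} and \eqref{B:3} will enter through the following
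observation.

\begin{lemma}\label{N:Lem2}
Let $(e_1,\dots,e_m)$ be almost positive, and let $a_1,\dots,a_m>0$. Then
\[
  \sum_{x_1^{a_1}\cdots x_m^{a_m}=N}x_1^{-e_1}\cdots x_m^{-e_m}\lesssim1
\]
uniformly in $N$, the sum being over dyadic $x_1,\dots,x_m$.
\end{lemma}

\begin{proof}
Relabel so that $e_2,\dots,e_m>0$. The variable $x_1$ is determined by the others,
and $x_1^{-e_1}\le1$. So the sum is at most
$\prod_{\nu=2}^m(1-2^{-e_\nu})^{-1}$.
\end{proof}

\section{The weighted block estimate}\label{W}

\begin{proposition}\label{W:Prop}
Suppose that \eqref{B:1} is almost positive. Let $(p,q,r)$ be a permutation of
$(0,1,2)$ with $L_p\le L_q\le L_r$. Then every block satisfies
\begin{equation}\label{W:0}
  J(w^{-b_0}G_0,w^{-b_1}G_1,w^{-b_2}G_2)\lesssim\Theta\,M(L_pL_q)^{1/2}\,\Pi,
\end{equation}
where
\[
  \Theta=
  \begin{cases}
    (N/M)^{\max(0,-b_0)}&\text{if $\pm_1=\pm_2$},\\
    1&\text{if $\pm_1\ne\pm_2$ and $r\ne0$},\\
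    \min(L_r/L_q,\,N/M)^{1/2}&\text{if $\pm_1\ne\pm_2$ and $r=0$}.
  \end{cases}
\]
\end{proposition}

The proof occupies the rest of this section. Note that $\Theta\ge1$.

\subsection{The case $b_0,b_1,b_2\ge0$ with $L_p<M$}\label{W:1}
Since $w\ge1$, we may discard the weights. Lemma~\ref{N:Lem1} with $(i,j)=(p,q)$
gives \eqref{W:0}, unless $\pm_1\ne\pm_2$ and $r=0$. In that case it gives
\eqref{W:0} with $(N/M)^{1/2}$ in place of $\Theta$, while the choice $(i,j)=(p,r)$
gives it with $(L_r/L_q)^{1/2}$. We take the smaller bound.

\subsection{The case $b_0,b_1,b_2\ge0$ with $L_p=M$}\label{W:2}
Here it is enough to prove the bound $M^2\Pi$. The Sobolev embedding
$H^\alpha(\R)\hookrightarrow L^m(\R)$, where $\frac1m=\frac12-\beta$, holds whenever
$0\le\beta\le\min(\alpha,\frac12)$, except when $\alpha=\beta=\frac12$. Applied to
$t\mapsto e^{-iat/M}f(t/M)$, it yields
\begin{equation}\label{W:3}
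  \norm{f}_{L^m(\R)}\lesssim M^\beta
  \bignorm{(1+\abs{\tau-a}/M)^\alpha\,\widehat f(\tau)}_{L^2(\R)},
\end{equation}
uniformly in $M$ and $a\in\R$.

We use this with $\alpha=b_j$ and
\[
  \beta_j=\frac{b_j}{2B},\qquad\frac1{m_j}=\frac12-\beta_j.
\]
These choices are allowed. Indeed, $B\ge\frac12$ and $B\ge b_j$ give
$\beta_j\le\min(b_j,\frac12)$, and $b_j=\beta_j=\frac12$ would force both entries of
\eqref{B:1} to vanish. Also $\sum\beta_j=\frac12$, so $\sum1/m_j=1$.

Fix $\xi_0,\xi_1,\xi_2$ with sum zero, and define $f_j$ by
$\widehat f_j(\tau)=(w^{-b_j}G_j)(\tau,\xi_j)$. On the support of $\widehat f_j$ we
have $w=1+\abs{\tau-a}/M$ with $a=\pm_j\abs{\xi_j}$. The integral over the temporal
frequencies in \eqref{W:0} is a constant multiple of $\int f_0f_1f_2\d t$. By
H\"older's inequality and \eqref{W:3},
\[
  \Bigl\lvert\int f_0f_1f_2\d t\Bigr\rvert
  \le\prod_{j=0}^2\norm{f_j}_{L^{m_j}}
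  \lesssim M^{1/2}g_0(\xi_0)g_1(\xi_1)g_2(\xi_2).
\]
Integrating over the spatial frequencies by \eqref{N:5}, we obtain $M^2\Pi$.

\subsection{The case $b_k<0$ for some $k$}
Let $i,j$ be the other two indices. Since $\mu\ge0$, we have $b_i,b_j\ge-b_k>0$.
Raising \eqref{N:4} to the power $-b_k$, we find
\[
  w_k^{-b_k}w_i^{-b_i}w_j^{-b_j}\lesssim
  \kappa\Bigl(w_i^{-(b_i+b_k)}w_j^{-b_j}+w_i^{-b_i}w_j^{-(b_j+b_k)}\Bigr),
\]
where $\kappa=(N/M)^{\max(0,-b_0)}$ if $\pm_1=\pm_2$, and $\kappa=1$ otherwise. This
replaces $(b_k,b_i,b_j)$ by the triples $(0,b_i+b_k,b_j)$ and $(0,b_i,b_j+b_k)$.
Both are nonnegative and have sum $B$. If $B=\frac12$, then $\mu>0$, so each of them
has two positive entries. Hence \eqref{B:1} is almost positive for both new triples,
and \S\ref{W:1} or \S\ref{W:2} applies to them, with the same block. Their factor
$\Theta$, multiplied by $\kappa$, is the factor $\Theta$ of the original triple.

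Proposition~\ref{W:Prop} is proved.

\section{Summation of the blocks}\label{S}

We now prove Theorem~\ref{B:Thm2}. Insert \eqref{W:0} into \eqref{N:3}, and observe
that
\[
  \Pi\le\norm{F_0}\norm{F_1^N}\norm{F_2^N},\qquad
  \sum_N\norm{F_1^N}\norm{F_2^N}\lesssim\norm{F_1}\norm{F_2}.
\]
It therefore suffices to show, for each permutation $(p,q,r)$ and uniformly in $N$,
that
\begin{equation}\label{S:1}
  \sum\Theta W\lesssim1,\qquad\text{where}\quad
  W=\frac{M(L_pL_q)^{1/2}}{M^{s_0}N^{s_1+s_2}L_0^{b_0}L_1^{b_1}L_2^{b_2}}.
\end{equation}
Here $N$ is fixed, and the sum runs over the chains
$1\le L_p\le L_q\le L_r\le M\le N$ that satisfy \eqref{N:2}.

Such a chain is determined by the dyadic numbers
\[
  x_1=L_p,\qquad x_2=\frac{L_q}{L_p},\qquad x_3=\frac{L_r}{L_q},\qquad
  x_4=\frac{M}{L_r},\qquad x_5=\frac NM,
\]
whose product is $N$. In these variables
\[
  W=L_p^{\frac12-b_p}L_q^{\frac12-b_q}L_r^{-b_r}M^{1-S}x_5^{-(S-s_0)}
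   =x_1^{-e_1}x_2^{-e_2}x_3^{-e_3}x_4^{-e_4}x_5^{-e_5},
\]
with
\begin{alignat*}{2}
  e_1&=S+B-2&&=\delta_1,\\
  e_2&=S+b_q+b_r-\tfrac32&&\ge\delta_2,\\
  e_3&=S+b_r-1&&\ge\delta_3,\\
  e_4&=S-1&&\ge\delta_3,\\
  e_5&=S-s_0.&&
\end{alignat*}
The number $\delta_3$ occurs twice, but it cannot produce two zeros. If $b_r\ne0$,
then $e_3\ne e_4$. If $b_r=0$, then $x_4=1$ by \eqref{N:2}, so we may redefine
$e_4=1$ without changing $W$. In either case,
\begin{equation}\label{S:2}
  \parbox{10cm}{the list $(e_1,e_2,e_3,e_4)$ is nonnegative, and it has no more zero
  entries than $(\delta_1,\delta_2,\delta_3)$.}
\end{equation}

\subsection{The case $\pm_1=\pm_2$}
Multiplication by $\Theta=x_5^{\max(0,-b_0)}$ replaces $e_5$ by
$S-s_0+\min(0,b_0)$, the last entry of \eqref{B:2} for $j=0$. By \eqref{S:2} and
hypothesis (i), the five exponents form an almost positive list. Thus \eqref{S:1}
follows from Lemma~\ref{N:Lem2}.

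\subsection{The case $\pm_1\ne\pm_2$}
Now $e_5$ is the fourth entry of \eqref{B:3} for $j=0$, so $(e_1,\dots,e_5)$ is
almost positive by \eqref{S:2} and hypothesis (ii). If $r\ne0$, then $\Theta=1$, and
Lemma~\ref{N:Lem2} gives \eqref{S:1}.

If $r=0$, then $\Theta=z^{1/2}$ with $z=\min(x_3,x_5)$. Write $x_3=zy_3$ and
$x_5=zy_5$. The six dyadic numbers $x_1,x_2,y_3,x_4,y_5,z$ determine the chain, and
\[
  x_1x_2y_3x_4y_5z^2=N,\qquad
  \Theta W=x_1^{-e_1}x_2^{-e_2}y_3^{-e_3}x_4^{-e_4}y_5^{-e_5}z^{-e_6},
\]
where
\[
  e_6=e_3+e_5-\tfrac12=2S-s_0+b_0-\tfrac32.
\]
This is the last entry of \eqref{B:3} for $j=0$. By \eqref{S:2} and hypothesis (ii),
$(e_1,\dots,e_6)$ is almost positive, and Lemma~\ref{N:Lem2} again gives
\eqref{S:1}.

Theorem~\ref{B:Thm2} is now proved, and with it Theorem~\ref{B:Thm1}.\qed

\end{document}
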